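\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Lmu}{\mathrm{L}_\mu}
\newcommand{\Lg}{\mathrm{L}_\mu^{\#}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fM}{\mathfrak{M}}

\title{Bisimulation-Invariant Monadic Second-Order Logic\\
over Regular Classes of Finite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a class of finite transition systems \emph{regular} if it is $\MSO$-definable and closed under counting bisimilarity. We prove that, over every regular class, the fragment of $\MSO$ invariant under counting bisimulation coincides with the graded $\mu$-calculus. This strengthens the finite Janin--Walukiewicz theorem of Colcombet, Doumane and Kuperberg. For ordinary bisimulation, we show that the modal $\mu$-calculus suffices over every regular class of bounded Cantor--Bendixson rank. It also suffices over the class of all systems of finite rank, which answers a question of Blumensath and Wolf. However, there is a regular class of systems of finite rank over which it does not suffice.
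\end{abstract}

\section{Introduction}

Many modal logics can be described as the part of a classical logic that is invariant under bisimulation. Van Benthem~\cite{vB} obtained such a description of basic modal logic inside first-order logic. Janin and Walukiewicz~\cite{JW} obtained one of the modal $\mu$-calculus $\Lmu$ inside monadic second-order logic ($\MSO$).

These theorems do not automatically pass to smaller classes of structures, because more formulae are invariant over a smaller class. Rosen~\cite{Rosen} proved the finite version of the first theorem. For the second, Blumensath and Wolf~\cite{BW} treated the finite systems of Cantor--Bendixson rank at most~$k$, for each fixed~$k$, and asked what happens when $k$ is not fixed. Colcombet, Doumane and Kuperberg~\cite{CDK} later settled the case of all finite systems.

All the classes just mentioned are \emph{regular}: they are $\MSO$-definable, and membership depends only on the unravelling. We investigate regular classes in general. The table lists the two earlier results and those proved here.

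\begin{center}
\begin{tabular}{llll}
\toprule
class of finite systems & bisimulation & invariant $\MSO$ & reference\\
\midrule
rank at most $k$ & ordinary & $\Lmu$ & \cite{BW}\\
all & ordinary & $\Lmu$ & \cite{CDK}\\
\midrule
every regular class & counting & graded $\Lmu$ & Theorem~\ref{T:count}\\
every regular class of bounded rank & ordinary & $\Lmu$ & Theorem~\ref{T:bounded}\\
finite rank & ordinary & $\Lmu$ & Theorem~\ref{T:finite}\\
some regular class of finite rank & ordinary & exceeds $\Lmu$ & Theorem~\ref{T:fail}\\
\bottomrule
\end{tabular}
\end{center}

Theorem~\ref{T:count} implies the characterisation of~\cite{CDK}, and Theorem~\ref{T:bounded} contains the main theorem of~\cite{BW}. The obvious common generalisation would say that $\Lmu$ suffices over every regular class. Theorem~\ref{T:fail} disproves this. So counting modalities are needed in the first statement, and a bound on the rank is needed in the second.

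Counting bisimulation also matters for graph neural networks. In that setting, Pflueger, Tena Cucala and Kostylev~\cite{PTK} proved a characterisation like Theorem~\ref{T:count} for a fixed-point fragment of $\MSO$. A consequence of the theorem for full $\MSO$ was suggested in an early version of~\cite{BBVV}, but we know of no earlier proof.

Section~\ref{S:inv} fixes notation and states the results we quote. Sections~\ref{S:comp} and~\ref{S:boxes} develop the machinery for Theorem~\ref{T:count}, which is proved in Section~\ref{S:count}. The plan of this machinery is due to~\cite{CDK}: work with sets of terms, choose extremal ones, and split them into single directions. For bounded out-degree, the theorem can also be obtained from their result on tree algebras. We give a self-contained version that handles all out-degrees at once. Sections~\ref{S:bounded} and~\ref{S:finite} deal with bounded and with finite rank. Section~\ref{S:counter} contains the counterexamples, including one for undirected graphs and one to the conjecture on subdivisions in~\cite{BW}.

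\section{Bisimulation-invariance}\label{S:inv}

Fix finite sets $\Pi$ of state labels and $A$ of edge labels. A \emph{system} is a labelled directed graph with an initial state and at most one edge from any state to any state. In a \emph{multigraph} we also allow parallel edges. The \emph{unravelling} $\U(\fM)$ is the tree of finite paths from the initial state.

We write $\fS\sim\fT$ for bisimilarity. We write $\fS\approx\fT$ for \emph{counting bisimilarity}, which means $\U(\fS)\cong\U(\fT)$. The \emph{graded $\mu$-calculus} $\Lg$ extends $\Lmu$ by the modalities $\langle a\rangle^{\ge j}$, read `at least $j$ $a$-successors'. Its formulae are $\approx$-invariant and can be expressed in $\MSO$. For background on logics, automata and games, see~\cite{GTW}.

\begin{Def}
(a) A class of finite systems is \emph{regular} if it consists of the finite models of an $\MSO$-formula and is closed under~$\approx$ among finite systems.

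(b) A formula is \emph{$\sim$-invariant over} a class $\C$ if it does not distinguish bisimilar members of~$\C$. We define $\approx$-invariance in the same way.

(c) We say that \emph{$\Lmu$ suffices over $\C$} if every $\MSO$-formula that is $\sim$-invariant over~$\C$ is equivalent over~$\C$ to an $\Lmu$-formula.
\end{Def}

In~\cite{BW}, property (c) is shown to be equivalent to what is called there the \emph{unravelling property}.

A tree is \emph{regular} if it is the unravelling of a finite multigraph~$\fM$. It is then also the unravelling of a finite system~$\fM^\circ$. The states of $\fM^\circ$ are the edges of~$\fM$, each labelled like its target, together with the initial state of~$\fM$. The successors of a state are the edges that continue it.

The \emph{rank} of a finite system is the Cantor--Bendixson rank of its unravelling, as defined in~\cite{BW}. We only need its combinatorial description. The rank is finite if, and only if, every reachable strongly connected component is a single state or a simple cycle. In that case it is at most~$k$ if, and only if, no path from the initial state meets more than $k+1$ cycles. We write $\F$ for the class of finite systems of finite rank.

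We use the following four theorems.

\begin{Thm}[Janin, Walukiewicz \cite{JW}]\label{T:JW}
Every $\MSO$-formula that is $\sim$-invariant over trees is equivalent over trees to an $\Lmu$-formula.
\end{Thm}

A \emph{tree automaton} consists of a finite set $Q$ of states with priorities and, for $q\in Q$ and $p\in\Pi$, a set $\Delta(q,p)$ of finite multisets over $A\times Q$. A run assigns a state to every vertex, subject to two conditions. At a vertex with state~$q$ and label~$p$, the pairs (edge label, state) of the children form a multiset in $\Delta(q,p)$. Every infinite branch satisfies the parity condition.

\begin{Thm}[Walukiewicz \cite{Wal}; Janin, Lenzi \cite{JL}]\label{T:Wal}
Over finitely branching trees, every $\MSO$-formula is equivalent to an $\Lg$-formula and to a tree automaton.
\end{Thm}

\begin{Thm}[Rabin; see \cite{GTW}]\label{T:Rabin}
If a regular tree has a finite colouring with a given $\MSO$-definable property, then it has a regular such colouring.
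\end{Thm}

\begin{Thm}[Wilke; see \cite{PP}]\label{T:Wilke}
Let $f$ map the ultimately periodic words over a finite alphabet to a finite set. Suppose that $f(uv^\omega)$ depends only on the classes of $u$ and $v$ under some congruence of finite index. Then every fibre of~$f$ is the set of ultimately periodic words of an $\omega$-regular language.
\end{Thm}

We also use the standard composition theorems~\cite{Mak}. They say that the $\MSO$-theory of quantifier-rank~$m$ (the \emph{$m$-theory}) of a structure built by disjoint union and fusion of constants is determined by the $m$-theories of its parts.

\section{Composition lemmas}\label{S:comp}

Until the end of the proof of Proposition~\ref{P:unravel}, we fix an $\MSO$-formula~$\varphi$ that is $\approx$-invariant over all finite systems.

A \emph{term} is a regular tree in which the edges leaving each vertex are ordered, and in which leaves may carry a variable instead of a label. Here regularity includes the order. We write $T(X)$ for the set of terms with variables in~$X$. A term consisting of a single variable is \emph{trivial}. Let $L$ be the set of variable-free terms that, ignoring the order, are unravellings of finite models of~$\varphi$.

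An \emph{equation system} consists of a finite set~$N$ of \emph{nodes}, a start node, and equations $n=t_n$ with $t_n\in T(N)$. The trivial equations must not form a cycle. The unique solution assigns a \emph{value} to every node, and the system is \emph{accepting} if the value of the start node is in~$L$. Sometimes we allow an extra variable~$x$ on the right-hand sides, and then the values lie in~$T(x)$.

\begin{Def}
For $t,t'\in T(x_1,\dots,x_k)$, write $t\equiv t'$ if $t=t'$, or if both terms are non-trivial and replacing a right-hand side $t(n_1,\dots,n_k)$ by $t'(n_1,\dots,n_k)$ never affects whether an equation system is accepting.
\end{Def}

\begin{Lem}\label{L:index}
For every $k$, the relation $\equiv$ has finite index on $T(x_1,\dots,x_k)$.
\end{Lem}
\begin{proof}
Regard a multigraph~$\fM$ as a structure whose elements are its vertices and edges. The system $\fM^\circ$ is interpretable in it. So there is an $\MSO$-formula~$\varphi^\circ$, say of quantifier-rank~$m$, such that $\fM\models\varphi^\circ$ if, and only if, $\U(\fM)\in L$.

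Present a non-trivial term~$t$ by a finite multigraph~$\fM_t$ with constants for the root and the $k$ variables. Consider an equation system with a right-hand side $t(n_1,\dots,n_k)$. Its value is presented by the disjoint union of~$\fM_t$ and a multigraph independent of~$t$, with some constants fused. Hence the $m$-theory of~$\fM_t$ determines the class of~$t$.
\end{proof}

Let $\kappa$ be the number of $\equiv$-classes in $T(x)$.

\begin{Lem}\label{L:redirect}
Consider an equation system containing the equation $n=t(n_1,\dots,n_k)$. For a node~$l$, let $c_l\in T(x)$ be its value after this equation has been replaced by $n=x$. If $c_{n_i}\equiv c_l$, then changing the argument $n_i$ to~$l$ does not affect acceptance.
\end{Lem}
\begin{proof}
Let $s$ be the start node. Its value equals that of~$z_0$ in
\[
  z_0=c_s(n),\qquad n=t(z_1,\dots,z_k),\qquad z_j=c_{n_j}(n)\quad(1\le j\le k).
\]
Changing $n_i$ to $l$ amounts to replacing $c_{n_i}$ by the equivalent term~$c_l$.
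\end{proof}

The terms $c_l$ do not depend on the equation of~$n$, so the lemma can be applied repeatedly.

\begin{Lem}\label{L:double}
There is a number $\theta\geq 1$ with the following property. Given $\theta$ equally labelled edges leaving one vertex of a finite multigraph~$\fM$, we can add a parallel copy of one of them without affecting whether $\U(\fM)\in L$.
\end{Lem}
\begin{proof}
There is a number $\theta_0\geq 1$ such that $\varphi^\circ$ cannot distinguish a bundle of $\theta_0$ equally labelled parallel edges from a bundle of $\theta_0+1$. Set $\theta:=\kappa\theta_0$ and view~$\fM$ as an equation system with one node per vertex. Among the given edges, $\theta_0$ have targets~$l$ with equivalent terms~$c_l$. Use Lemma~\ref{L:redirect} to redirect these edges to one of their targets. Add one more edge to the resulting bundle, and then undo the redirection.
\end{proof}

Next we turn to sets of terms.

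\begin{Def}
A \emph{grammar} consists of a finite set~$V$ of nonterminals and, for each $v\in V$, a possibly infinite set of \emph{rules} $G_v\subseteq T(V)$. The trivial rules must not form a cycle. A \emph{derivation} is an equation system with a map $\pi\colon N\to V$ such that $\pi(t_n)\in G_{\pi(n)}$ for all~$n$. The values of the nodes in $\pi^{-1}(v)$ are \emph{generated from}~$v$. Again we may allow the extra variable~$x$.
\end{Def}

Equivalently, a term is generated if it can be cut into rules so that the term, decorated with the nonterminals at the cuts, is regular. Forgetting the cuts of some kind preserves regularity. Conversely, suppose that each factor of a regular decomposition is itself generated by some grammar. There are only finitely many different factors, and fixing one regular decomposition for each gives a regular refinement. We call these two operations \emph{regrouping}.

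For $Y\subseteq T(x)$ we write $Y(w):=\{t(w):t\in Y\}$. The product $YZ$ is the set generated from~$v$ by $G_v=Y(w)$ and $G_w=Z$. If $x\notin Z$, then $Z^\omega$ is the set generated by $G_v=Z(v)$. Regrouping shows that the product is associative and that $(YZ)^\omega=Y(ZY)^\omega$ and $(Z^k)^\omega=Z^\omega$. So an ultimately periodic word $Y_0\dots Y_j(Y_{j+1}\dots Y_l)^\omega$ of sets denotes a well-defined set of terms, provided that the product of its period does not contain~$x$. We call the word \emph{good} if this set is defined and contained in~$L$.

\begin{Lem}\label{L:sets}
There are an equivalence relation~$\simeq$ of finite index on the subsets of~$T(x)$ and an $\omega$-regular language~$K$ such that an ultimately periodic word of sets is good if, and only if, its word of $\simeq$-classes belongs to~$K$.
\end{Lem}
\begin{proof}
Write $Y\simeq Y'$ if the following two conditions hold. Both or neither of the sets contain~$x$. In any grammar without the extra variable, changing a set of rules $G_v=Y(w)$ to $Y'(w)$ does not affect whether all terms generated from a given nonterminal lie in~$L$. By regrouping, $\simeq$ is a congruence for the product, and whether $YZ^\omega\subseteq L$ depends only on the classes of $Y$ and~$Z$. By Theorem~\ref{T:Wilke}, it remains to show that the index is finite.

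The \emph{profile} of~$Y$ records, for each $k\le\kappa$, the $\equiv$-classes of all $t\in T(x_1,\dots,x_k)$ with $t(x,\dots,x)\in Y$. There are finitely many profiles by Lemma~\ref{L:index}. Suppose that $Y$ and $Y'$ have the same profile. Take a non-accepting derivation for the grammar with $G_v=Y(w)\cup Y'(w)$, and a node~$n$ that uses a rule from $Y(w)$.

The equation of~$n$ has the form $n=t(n_1,\dots,n_k)$ with $\pi(n_i)=w$ for all~$i$. By Lemma~\ref{L:redirect}, we can identify arguments until $k\le\kappa$. We can then replace $t$ by some $t'\equiv t$ with $t'(x,\dots,x)\in Y'$. The derivation remains non-accepting, and no other equation has changed. Repeating this step yields a non-accepting derivation that uses only $Y'(w)$ at~$v$. By symmetry, $Y\simeq Y'$.
\end{proof}

\section{Boxes}\label{S:boxes}

Our aim is to test membership in~$L$ along single paths. A \emph{letter} is a tuple $f=(p,a_1,\dots,a_n)$. It describes a vertex with label~$p$ whose edges are labelled $a_1,\dots,a_n$, in this order.

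\begin{Def}
Given a letter~$f$ and sets $X_0,\dots,X_n\subseteq T(x)$, consider the grammar
\[
  G_h=\{f(y_1,\dots,y_n)\},\qquad G_{y_i}=X_i(h)\quad(1\le i\le n).
\]
Let $D_0$ be the set generated from~$h$. For $i\ge1$, let $D_i$ be the set generated from~$h$ after adding the rule~$x$ to $G_{y_i}$.

The tuple $(X_0,\dots,X_n)$ is a \emph{box} for~$f$ if $X_0D_0\subseteq L$. A box is \emph{maximal} if none of $X_1,\dots,X_n$ can be enlarged.
\end{Def}

A derivation uses only finitely many rules. So, by Zorn's lemma, every box extends to a maximal box with the same~$X_0$.

\begin{Lem}\label{L:box}
Let $(X_0,\dots,X_n)$ be a maximal box and let $C_1,\dots,C_n\subseteq T(x)$.

(a) If $X_0(D_iC_i)^\omega\subseteq L$, then $C_i\subseteq X_i$.

(b) Suppose that $C_i\subseteq X_i$ for all~$i$, and let $G_{z_i}=C_i(v)$. If
\[
  G_v=\{f(z_1,\dots,z_n)\}\qquad\text{or}\qquad G_v=D_0\cup\bigcup_{i\ge1}D_i(z_i),
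\]
then every term generated from~$v$ lies in~$D_0$.
\end{Lem}
\begin{proof}
(a) Replace $X_i$ by $X_i\cup C_i$ and take a term generated from~$h$. Cutting it before and after every use of a new rule shows that it lies in $(D_iC_i)^\omega$. Hence the enlarged tuple is a box, and maximality applies.

(b) The first case is immediate. In the second, decompose each factor from~$D_i$ according to the definition of~$D_i$. Every use of the rule~$x$ at~$y_i$ is followed by a term of $C_i\subseteq X_i$. Together they form a use of a rule in $X_i(h)$.
\end{proof}

\begin{Def}
Let $\fM$ be a finite multigraph in which the edges leaving each vertex are ordered. An \emph{annotation} assigns to every vertex~$v$ a maximal box $(X^v_0,\dots,X^v_n)$ for its letter~$f_v$, with associated sets~$D^v_i$.

Let $v_1,v_2,\dots$ be a finite or infinite path that leaves $v_j$ by its $i_j$-th edge. Its \emph{words} are
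\[
  Y\,D^{v_1}_{i_1}D^{v_2}_{i_2}\cdots,
\]
where $Y=X_0^{v_1}$, and also $Y=\{x\}$ if $v_1$ is the initial vertex. If the path ends at~$v$, the word is continued by $D_0^vD_0^v\cdots$.
\end{Def}

\begin{Prop}\label{P:annot}
We have $\U(\fM)\in L$ if, and only if, $\fM$ has an annotation in which the words of all finite and all ultimately periodic paths are good.
\end{Prop}
\begin{proof}
Let $v_0$ be the initial vertex, and write $w_1,\dots,w_n$ for the targets of the edges leaving a vertex~$v$. Suppose that the vertices outside a set~$R$ have been given boxes. Let $G^R$ be the grammar whose nonterminals are the vertices and a symbol~$s$, with the rules
\begin{align*}
  G_v&=\{f_v(w_1,\dots,w_n)\} &&\text{for } v\in R,\\
  G_v&=D^v_0\cup\textstyle\bigcup_{i\ge1}D_i^v(w_i) &&\text{for } v\notin R,\\
  G_s&=\{v_0\}\cup\textstyle\bigcup_{v\notin R}X_0^v(v).
\end{align*}
Call a grammar \emph{safe} if all terms generated from~$s$ are in~$L$. When $R$ contains all vertices, safety means $\U(\fM)\in L$.

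When a grammar and a vertex~$v$ are under consideration, let $C_u\subseteq T(x)$ be the set generated from~$u$ after the rules of~$v$ have been replaced by~$x$. By regrouping, we may replace each $w_i$ in the rules of~$v$ by a new nonterminal with rules $C_{w_i}(v)$, and the rules of~$s$ by $C_s(v)$.

$(\Rightarrow)$ We remove the vertices from~$R$ one at a time and keep $G^R$ safe. Let $v\in R$. By safety, $(C_s,C_{w_1},\dots,C_{w_n})$ is a box for~$f_v$. Extend it to a maximal box with $X_0^v=C_s$, and remove $v$ from~$R$. This changes none of the sets~$C_u$. By Lemma~\ref{L:box}\,(b), the new grammar generates from~$s$ only terms in $X_0^vD_0^v\subseteq L$.

In the end $G^\emptyset$ is safe. It generates from~$s$ all terms denoted by the words in question.

$(\Leftarrow)$ Let $\gamma$ choose an index $\gamma(v)\in\{0,\dots,n\}$ for each $v\notin R$. Let $G^{R,\gamma}$ be obtained from $G^R$ by keeping at each such~$v$ only the rules given by $D^v_{\gamma(v)}$. We show by induction on~$|R|$ that all these grammars are safe. For $R=\emptyset$ this follows from the hypothesis.

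Let $v\notin R$, and consider $G^{R\cup\{v\},\gamma}$ with its sets~$C_u$. Extend $\gamma$ by $\gamma(v):=i$ and apply the inductive hypothesis. This gives
\[
  X_0^v(D_i^vC_{w_i})^\omega\subseteq L\quad\text{for } i\ge1,
  \qquad\text{and}\qquad C_sD_0^v\subseteq L\quad\text{for } i=0.
\]
By Lemma~\ref{L:box}\,(a), we have $C_{w_i}\subseteq X_i^v$ for all $i\ge 1$. By part~(b), $G^{R\cup\{v\},\gamma}$ generates from~$s$ only terms in $C_sD_0^v\subseteq L$.
\end{proof}

\section{Counting bisimulation}\label{S:count}

There are infinitely many letters, and the set of boxes may depend on the out-degree in a complicated way. Lemma~\ref{L:double} lets us replace this dependence by a definable one.

\begin{Prop}\label{P:unravel}
There is an $\MSO$-formula~$\hat\varphi$ such that, for all finite~$\fS$,
\[
  \fS\models\varphi\quad\Longleftrightarrow\quad\U(\fS)\models\hat\varphi.
\]
\end{Prop}
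\begin{proof}
Let $P$ be the finite set of $\simeq$-classes. For $p\in\Pi$ and $\xi,\delta\in P$, we define a set $W=W(p,\xi,\delta)$ of multisets over $A\times P$. It contains $\{\!\{(a_1,\delta_1),\dots,(a_n,\delta_n)\}\!\}$ whenever the letter $(p,a_1,\dots,a_n)$ has a maximal box with $X_0\in\xi$, $D_0\in\delta$ and $D_i\in\delta_i$ for $i\ge1$.

Regard multisets as vectors of natural numbers and set
\[
  W^*:=\{\,\mu : \text{some } \mu'\in W \text{ satisfies } \mu'\ge\mu,
  \text{ and } \mu'(z)=\mu(z) \text{ whenever } \mu(z)<\theta\,\}.
\]
Fix the coordinates in which $\mu$ is below~$\theta$, together with their values. There are finitely many ways to do so. Among the vectors of this kind, those outside~$W^*$ form an upward closed set, and by Dickson's lemma it has finitely many minimal elements. So membership in~$W^*$ is a Boolean combination of conditions $\mu(z)\ge j$.

A \emph{certificate} on a tree or multigraph colours each vertex by a pair $(\xi,\delta)\in P^2$ and each edge by an element of~$P$, subject to two conditions.
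\begin{itemize}
\item At each vertex, the pairs (label, colour) of the outgoing edges form a multiset in $W(p,\xi,\delta)^*$.
\item The words of all paths lie in~$K$. These words are formed as for annotations, with $\xi$, $\delta$ and the edge colours in place of $X_0$, $D_0$ and the sets~$D_i$, and with the class of $\{x\}$ in place of $\{x\}$.
\end{itemize}
On trees, the existence of a certificate is expressed by an $\MSO$-formula~$\hat\varphi$.

Suppose that $\fS\models\varphi$. Take an annotation from Proposition~\ref{P:annot} and pass to $\simeq$-classes. The first condition holds since $W\subseteq W^*$. The words of all paths form an $\omega$-regular language. Each of its ultimately periodic members comes from a finite or ultimately periodic path, and so lies in~$K$. Hence the whole language is contained in~$K$. The resulting certificate lifts to $\U(\fS)$.

Conversely, suppose that $\U(\fS)$ has a certificate. By Theorem~\ref{T:Rabin}, so does some finite multigraph~$\fM$ with $\U(\fM)\cong\U(\fS)$. Consider a vertex with multiset $\mu\in W^*$, witnessed by $\mu'\in W$. As long as $\mu(z)<\mu'(z)$ for some~$z$, there are at least $\theta$ edges of kind~$z$, and we double one of them by Lemma~\ref{L:double}. The new edge gets the colour of the old one, so the words of paths do not change.

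After doing this at every vertex, we have a multigraph~$\fM'$ all of whose multisets lie in the sets~$W$. Ordering its edges suitably, we obtain an annotation whose words have their classes in~$K$. By Proposition~\ref{P:annot}, $\U(\fM')\in L$. Therefore $\U(\fM)\in L$, that is, $\fS\models\varphi$.
\end{proof}

\begin{Thm}\label{T:count}
Let $\C$ be a regular class, for instance the class of all finite systems. An $\MSO$-formula is $\approx$-invariant over~$\C$ if, and only if, it is equivalent over~$\C$ to an $\Lg$-formula.
\end{Thm}
\begin{proof}
Let $\chi$ define~$\C$ and let $\varphi$ be $\approx$-invariant over~$\C$. Then $\varphi\wedge\chi$ is $\approx$-invariant over all finite systems. By Proposition~\ref{P:unravel} and Theorem~\ref{T:Wal}, there is a formula $\psi\in\Lg$ such that $\fS\models\varphi\wedge\chi$ if, and only if, $\U(\fS)\models\psi$. The latter is equivalent to $\fS\models\psi$. The converse holds because $\Lg$ is $\approx$-invariant.
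\end{proof}

In particular, the regular classes are exactly the $\Lg$-definable classes of finite systems.

The theorem of~\cite{CDK} is a consequence. Let $\varphi$ be $\sim$-invariant over finite systems, and let $\psi\in\Lg$ be an equivalent formula with grades at most~$k$. Replace each state of~$\fS$ by $k$ copies and each edge by all $k^2$ edges between the copies. The result is bisimilar to~$\fS$, and in it $\langle a\rangle^{\ge j}$ acts like $\langle a\rangle$ for $1\le j\le k$. So $\varphi$ is equivalent to the formula obtained from~$\psi$ by erasing the grades.

This last argument leaves most regular classes. The next two sections therefore use other methods.

\section{Bounded Cantor--Bendixson rank}\label{S:bounded}

Fix a tree automaton with set of states~$Q$. We approximate, in a $\sim$-invariant way, the set of states from which a tree is accepted.

\begin{Def}
(a) A set $B\subseteq Q$ is \emph{realisable} if there is a regular tree~$r$ such that, from each $q\in B$, some regular tree bisimilar to~$r$ is accepted.

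(b) A \emph{typing} is a finite family of pairwise disjoint, non-empty classes of trees, called \emph{types}, together with a set $B_\tau\subseteq Q$ for each type~$\tau$. The union of the types is the \emph{domain}. We require the following.
\begin{itemize}
\item[(T1)] Each type is $\MSO$-definable and closed under~$\sim$. The domain is closed under taking subtrees.
\item[(T2)] Each set $B_\tau$ is realisable.
\item[(T3)] If $\fS\in\F$ and $\U(\fS)\in\tau$ is accepted from~$q$, then $q\in B_\tau$.
\end{itemize}

(c) Let $\Sigma$ be a set of pairs $(a,\tau)$. A multiset over $A\times Q$ \emph{covers}~$\Sigma$ if its elements can be mapped onto~$\Sigma$ so that each $(a,q)$ is sent to a pair $(a,\tau)$ with $q\in B_\tau$.
\end{Def}

We enlarge typings in two ways.

\begin{Lem}\label{L:wf}
Every typing with domain~$Z$ extends to one whose domain consists of the trees in which every infinite branch reaches a subtree in~$Z$.
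\end{Lem}
\begin{proof}
We assign types to these trees by well-founded recursion. Consider a tree outside~$Z$ with root label~$p$. Let $\Sigma$ be the set of pairs (edge label, type) of the children of its root, and set
\[
  B:=\{\,q : \text{some multiset in } \Delta(q,p) \text{ covers } \Sigma\,\}.
\]
We give the tree a new type named~$B$, with associated set~$B$. The recursion is $\MSO$-definable and depends only on the \emph{set}~$\Sigma$, so (T1) holds.

The other two conditions follow by induction along the recursion. For (T2), let $r$ have a root labelled~$p$ with one $a$-child~$r_\tau$ for each $(a,\tau)\in\Sigma$, where $r_\tau$ witnesses that $B_\tau$ is realisable. A multiset in $\Delta(q,p)$ that covers~$\Sigma$ yields a tree bisimilar to~$r$ that is accepted from~$q$. For (T3), the transition used at the root of an accepting run covers~$\Sigma$.
\end{proof}

\begin{Lem}\label{L:loop}
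Every typing with domain~$Z$ extends to one whose domain contains $\U(\fS)$ whenever $\fS\in\F$ starts on a cycle and all edges leaving this cycle lead to states with unravelling in~$Z$.
\end{Lem}
\begin{proof}
Consider infinite words over the symbols $(p,\Sigma,a)$, where $\Sigma$ is a set of pairs (edge label, old type). We define an alternating parity automaton on such words, with the states and priorities of~$Q$. In state~$q$, reading $(p,\Sigma,a)$, it chooses a multiset $\mu_1+\mu_2\in\Delta(q,p)$ such that $\mu_1$ covers~$\Sigma$ and $\mu_2$ is non-empty and uses only the edge label~$a$. It then sends all states occurring in~$\mu_2$ to the next position. Let $B(w)$ be the set of states from which $w$ is accepted. The fibres of the map~$B$ are $\omega$-regular, and $B(\ell w)$ depends only on the symbol~$\ell$ and on $B(w)$.

Every set $B(w)$ is realisable. To see this, we may assume that $w$ is ultimately periodic. Let $r$ be the path described by~$w$, with the trees~$r_\tau$ attached as prescribed by the sets~$\Sigma$. A positional winning strategy from $q\in B(w)$ describes a regular tree that is bisimilar to~$r$ and accepted from~$q$.

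Call a vertex of a tree \emph{open} if its subtree is not in~$Z$. An infinite path of open vertices has a word. Its symbol at a vertex records the label of the vertex, the set~$\Sigma$ given by the non-open children, and the label of the edge taken. We call a tree \emph{linear} if its root is open and each open vertex~$v$ satisfies the following:
\begin{itemize}
\item $v$ has an open child, and
\item the words $\ell w$ of all infinite open paths from~$v$ agree in $\ell$ and in $B(w)$.
\end{itemize}
All open paths from the root of a linear tree have the same value~$B$. We give the tree a new type named~$B$, with associated set~$B$. Conditions (T1) and (T2) are clear. If $\U(\fS)$ is as in the statement and not in~$Z$, then each open vertex starts exactly one open path, so the tree is linear.

We prove (T3) by induction on the number of reachable states. Let $\U(\fS)$ be linear and fix an accepting run from~$q$.

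Suppose first that the initial state is not on a cycle, and let $\ell w$ be the word of an open path. By induction, the states of the run at all open children of the root lie in $B(w)$. By (T3) for the old types, the states at the other children cover~$\Sigma$. Hence $q\in B(\ell w)$.

Now suppose that the initial state is on a cycle, and let $w$ be the word of the path around it. The alternating automaton follows the given run along this path. An open child that leaves the cycle has fewer reachable states. By linearity and induction, its state lies in $B(w')$, where $w'$ is the remaining suffix of~$w$. From such a state the automaton switches to a winning strategy on~$w'$. Hence $q\in B(w)$.
\end{proof}

\begin{Thm}\label{T:bounded}
$\Lmu$ suffices over every regular class of bounded rank.
\end{Thm}
\begin{proof}
Let $\chi$ define a regular class~$\C$ of systems of rank at most~$k$, and let $\varphi$ be $\sim$-invariant over~$\C$. By Proposition~\ref{P:unravel} and Theorem~\ref{T:Wal}, there is a tree automaton with states $q_1$ and $q_0$ such that, for finite~$\fS$, the tree $\U(\fS)$ is accepted from~$q_1$ exactly when $\fS\models\chi\wedge\varphi$, and from~$q_0$ exactly when $\fS\models\chi\wedge\neg\varphi$.

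Apply Lemma~\ref{L:wf} to the empty typing. Then apply Lemma~\ref{L:loop} followed by Lemma~\ref{L:wf}, and do so $k+1$ times. After $j$ rounds, the domain contains the unravellings of all systems in~$\F$ whose paths meet at most $j$ cycles. So in the end every member of~$\C$ has a type.

By (T1) and Theorem~\ref{T:JW}, some $\psi\in\Lmu$ defines the union of the types~$\tau$ with $q_1\in B_\tau$. By (T3), every model of~$\varphi$ in~$\C$ satisfies~$\psi$. Suppose that a model of~$\neg\varphi$ in~$\C$ satisfied~$\psi$. Then some $B_\tau$ would contain both $q_0$ and~$q_1$. By (T2), two bisimilar members of~$\C$ would disagree on~$\varphi$, a contradiction.
\end{proof}

\section{Finite Cantor--Bendixson rank}\label{S:finite}

The construction above creates new types in every round, so it says nothing about the whole class~$\F$. For this class we use the algebra provided by the formula itself. It is a form of the thin algebra of Boja\'nczyk, Idziaszek and Skrzypczak~\cite{BIS}, who describe bisimulation-invariance in such algebras by identities. Lemma~\ref{L:alg}\,(c) corresponds to one of these identities.

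Let $\varphi$ be $\sim$-invariant over~$\F$. To \emph{attach} a system at a state is to add a disjoint copy of it, with an edge from that state to the initial state of the copy. Call two systems in~$\F$ \emph{interchangeable} if they agree on~$\varphi$ and if exchanging them as attached subsystems of a system in~$\F$ never affects~$\varphi$. Bisimilar systems are interchangeable. So are systems with the same $m$-theory, where $m$ is the quantifier-rank of~$\varphi$. Hence the set~$H$ of classes is finite. Fix a representative of each class.

For $p\in\Pi$ and $\Sigma\subseteq A\times H$, let $\sigma(p,\Sigma)$ be the class of a state labelled~$p$ to which, for each $(a,h)\in\Sigma$, the representative of~$h$ is attached by an $a$-edge. An ultimately periodic word~$w$ of symbols $(p,\Sigma,a)$ describes a path ending in a cycle, with representatives attached in the same way. Let $[w]$ be the class of this system. Different presentations of~$w$ give bisimilar systems, so $[w]$ is well defined.

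\begin{Lem}\label{L:alg}
(a) The class of a system in~$\F$ is $\sigma(p,\Sigma)$, where $p$ is the label of its initial state and $\Sigma$ is the set of pairs (edge label, class) of the successors of that state. In particular,
\[
  [(p,\Sigma,a)\,w]=\sigma\bigl(p,\Sigma\cup\{(a,[w])\}\bigr).
\]

(b) For each $h\in H$ there is an $\omega$-regular language~$K_h$ whose ultimately periodic members are the words~$w$ with $[w]=h$.

(c) Let $w=(\ell_1\dots\ell_n)^\omega$ with $\ell_i=(p_i,\Sigma_i,a_i)$, and let $w_i$ be the suffix after~$\ell_i$. Adding $(a_i,[w_i])$ to~$\Sigma_i$, for any set of indices~$i$, does not change~$[w]$.
\end{Lem}
\begin{proof}
(a) The system is bisimilar to a new state to which copies of the system, started at the successors, are attached. Replace these copies by representatives and remove duplicates.

(b) The class $[uv^\omega]$ is determined by the $m$-theories of the two paths with their attachments and end-points. So Theorem~\ref{T:Wilke} applies.

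(c) At each chosen position~$i$ of the cycle, attach by an $a_i$-edge a copy of the whole system, started at the next position. The result is in~$\F$ and is bisimilar to the original. Now replace each copy by the representative of its class~$[w_i]$.
\end{proof}

\begin{Thm}\label{T:finite}
$\Lmu$ suffices over the class of all finite systems of finite rank.
\end{Thm}
\begin{proof}
It is enough to define each class $h\in H$ in~$\Lmu$ over~$\F$. We use a game on a system~$\fS$ whose positions are pairs $(s,h)$ of a state and a class. Let $p$ be the label of~$s$. A round has three steps.
\begin{enumerate}
\item Prover chooses a set $\Sigma\subseteq A\times H$ of \emph{side tags} and at most one \emph{main tag} $(a,h')$. The set $\Sigma'$ of all pairs chosen must satisfy $\sigma(p,\Sigma')=h$. A main tag and a side tag count as different even if they are the same pair.
\item Prover gives each edge leaving~$s$ a non-empty set of tags carrying the label of that edge. Every tag must be used.
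\item Refuter picks an edge and one of its tags. The next position consists of the target of the edge and the class in the tag.
\end{enumerate}
A player who cannot move loses. Prover wins an infinite play if, for all but finitely many rounds, Refuter picks the main tag and the word of symbols $(p,\Sigma,a)$ played from that round on lies in~$K_h$, where $h$ is the class of that round.

This condition is $\omega$-regular. Taking the product with a deterministic parity automaton for it turns the game into the acceptance game of a modal parity automaton. So there are formulae $\psi_h\in\Lmu$ stating that Prover wins from $(s,h)$, and she has a finite-memory strategy when she wins. We claim that, for $\fS\in\F$, she wins from $(s,h)$ if, and only if, $h$ is the class of $\fS$ started at~$s$.

$(\Leftarrow)$ Prover tags each edge with the true class of its target. She uses the main tag for edges on cycles and side tags for all other edges. These moves are legal by Lemma~\ref{L:alg}\,(a). Every infinite play eventually runs around a cycle, and there the word played has the true class as its value.

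$(\Rightarrow)$ Consider the finite multigraph of the triples $(s,h,\text{memory})$ reachable under a winning strategy, with one edge for each move of Refuter. Each triple is bisimilar to its state~$s$. By the winning condition, all edges on cycles carry main tags. At a given triple, each edge of~$\fS$ gives rise to at most one such edge. As $\fS\in\F$, every strongly connected component of the multigraph is therefore a single vertex or a simple cycle.

We show that the class~$h$ of every triple is correct, by induction over the components from the bottom up. For a vertex on no cycle, this follows from Lemma~\ref{L:alg}\,(a).

For a cycle, let $w=(\ell_1\dots\ell_n)^\omega$ be the word played around it. By the winning condition, the class in each triple on the cycle is the value of the corresponding suffix of~$w$. By induction, the true classes of the successors that leave the cycle at position~$i$ give the set~$\Sigma_i$, possibly enlarged by the main pair $(a_i,[w_i])$. By Lemma~\ref{L:alg}\,(c), the true class at the first position is~$[w]$, as claimed. The same argument applies at the other positions.
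\end{proof}

\section{Counterexamples}\label{S:counter}

We first show that Theorems~\ref{T:bounded} and~\ref{T:finite} have no common generalisation to all regular subclasses of~$\F$. The obstruction is algebraic. Its proof uses the method of minimal images from tame congruence theory~\cite{HM}.

Given a commutative binary operation on a set, the \emph{translation} by~$u$ is the map $x\mapsto u\cdot x$. A \emph{linear map} is a composition of translations, possibly empty.

\begin{Lem}\label{L:magma}
Let $U$ be a finite set with at least two elements and a commutative operation. Suppose that $N\subseteq U$ contains all squares $u\cdot u$, and that the translation by each element of~$N$ is a permutation of~$U$ preserving~$N$. Then some linear map has no fixed point.
\end{Lem}
\begin{proof}
Take a counterexample of minimal size. The hypotheses and the existence of fixed points pass to quotients with at least two elements. So the only congruences of~$U$ are equality and $U\times U$.

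Let $t_v$ be the translation by $v\in N$, and let $\Gamma$ be the group generated by these permutations. As $U$ is finite, $\Gamma$ consists of linear maps. Since $t_v(v')=t_{v'}(v)$, the set~$N$ is a single orbit of~$\Gamma$.

Let $\le$ be a preorder preserved by all translations. We claim that $v\le y$ implies $y\le v$, for $v\in N$ and $y\in U$. Translating by~$y$ gives $t_v(y)\le y\cdot y$. Hence
\[
  v\le y\le t_v^{-1}(y\cdot y)=\gamma(v)\qquad\text{for some }\gamma\in\Gamma.
\]
As $\gamma$ is monotone and of finite order, $v\le\gamma(v)$ implies $\gamma(v)\le v$. This proves the claim. It also applies to the reversed preorder.

Let $g$ be a non-constant linear map whose image~$U'$ is as small as possible, and fix distinct $p,q\in U'$. Let $\le$ be the preorder generated by the pairs $(h(p),h(q))$ with $h$ linear. The equivalence generated by~$\le$ is a congruence other than equality, so it is $U\times U$. Therefore some $v\in N$ is comparable with some $y\ne v$, and the claim gives $v\le y\le v$. Thus the congruence ${\le}\cap{\ge}$ is not equality, and $\le$ is the full relation.

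Now let $u\in U'$. Choose a $g$-preimage of~$u$ and an element with a different image, and join the first to the second by a chain of generating pairs. At the first step where the image under~$g$ changes, we find a linear map~$h$ with
\[
  gh(p)=u\ne gh(q).
\]
The map $ghg$ is not constant. By the minimality of~$U'$, it follows that $gh$ permutes~$U'$.

So the permutations of~$U'$ induced by linear maps form a transitive group. By Jordan's theorem, such a group contains an element without fixed points. Let $h'$ be a linear map inducing one. Some positive power~$e$ of a map $gh$ as above has image~$U'$ and is the identity on~$U'$. Then $h'e$ has no fixed point in~$U$, a contradiction.
\end{proof}

\begin{Thm}\label{T:fail}
There is a regular class $\C\subseteq\F$ over which $\Lmu$ does not suffice.
\end{Thm}
\begin{proof}
We use one state label~$p$ and one edge label, which we omit. Assign \emph{values} in $\mathbb Z/2$ to some states by the following inductive rules.
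\begin{itemize}
\item A state without successors has value~$1$.
\item A state with exactly one successor has value~$0$, whatever that successor is.
\item A state with exactly two successors, of values $i$ and~$j$, has value $i+j$.
\end{itemize}
Let $\C$ be the class of systems in~$\F$ whose initial state has a value, and let $\varphi$ state that this value is~$1$. The class~$\C$ is regular and $\varphi$ is an $\MSO$-formula.

Two bisimilar states that both have a value have the same value. We prove this by induction on the larger height of the two derivations. States without successors are bisimilar only to each other. Any other state of value~$1$ has two successors, of values $0$ and~$1$, and by induction these are not bisimilar. A bisimilar state with a value must therefore also have two successors. By induction they have the values $0$ and~$1$, so that state has value~$1$. Hence $\varphi$ is $\sim$-invariant over~$\C$.

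Suppose that $\psi\in\Lmu$ is equivalent to~$\varphi$ over~$\C$. Form the finite set~$H$ of Section~\ref{S:finite} for~$\psi$, and equip it with the commutative operation $h*h':=\sigma(p,\{h,h'\})$. Let $H_i$ be the set of classes that contain a system of value~$i$. The sets $H_0$ and $H_1$ are non-empty, and they are disjoint because $\psi$ separates them. Furthermore,
\[
  H_i*H_j\subseteq H_{i+j}\qquad\text{and}\qquad h*h\in H_0\quad\text{for all } h\in H.
\]
Every linear map has a fixed point. Indeed, by Lemma~\ref{L:alg}\,(a), the map $x\mapsto h_1*(\cdots(h_n*x))$ fixes the class of the cycle with representatives of $h_1,\dots,h_n$ attached.

Let $V:=H_0\cup H_1$, and let $M$ be the monoid generated by the translations by elements of~$V$. Choose $e\in M$ with an image~$U$ of minimal size. Passing to a power, we may assume that $e$ is idempotent. Each member of~$M$ either preserves or swaps $H_0$ and~$H_1$, so $|U|\ge2$.

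Define $x\cdot y:=e(x*y)$ on~$U$ and set $N:=V\cap U$. All squares lie in~$N$, and $N\cdot N\subseteq N$. By the minimality of~$U$, the translations by elements of~$N$ permute~$U$. Finally, a non-empty composition of translations of~$U$ is the restriction of a linear map of~$H$ with image in~$U$, so it has a fixed point. This contradicts Lemma~\ref{L:magma}.
\end{proof}

The same argument shows that $\varphi$ is $\sim$-invariant over all trees whose root has a value. So even the original theorem of Janin and Walukiewicz fails relative to some $\MSO$-definable class of trees.

Next we show that Theorem~\ref{T:count} needs closure under~$\approx$. We regard undirected graphs as systems with a symmetric edge relation. The example rests on the known connection between colour refinement and fractional solutions~\cite{RSU}.

\begin{Prop}\label{P:undir}
Some $\MSO$-formula is $\approx$-invariant over finite undirected graphs but is not equivalent over them to any $\Lg$-formula.
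\end{Prop}
\begin{proof}
Use three state labels: left, right and middle. The formula makes two statements about the component of the initial state. First, it encodes a bipartite multigraph: each middle state has exactly two neighbours, one left and one right, and there are no other edges. Second, this multigraph has a perfect matching, that is, some set~$X$ of middle states contains exactly one neighbour of every other state.

The first statement is $\approx$-invariant. For the second, classify the states by their unravellings. Let $n_\tau$ be the size of a class~$\tau$, and let $d(\tau,\rho)$ be the number of neighbours in~$\rho$ of a state in~$\tau$. Then $n_\tau d(\tau,\rho)=n_\rho d(\rho,\tau)$. Given a matching~$X$, set $x_\rho:=|X\cap\rho|/n_\rho$. For each left or right class~$\tau$,
\[
  n_\tau=\sum_\rho x_\rho n_\rho\,d(\rho,\tau)=n_\tau\sum_\rho x_\rho\,d(\tau,\rho).
\]
A counting bisimilar graph has the same classes and the same numbers $d(\tau,\rho)$. The weights~$x_\rho$ thus form a fractional perfect matching in it. As it is bipartite, it has a perfect matching.

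Now consider the encodings of $K_{k,k}$ and $K_{k,k+1}$, each started at a left state. Only the first has a perfect matching. By induction on formulae, each $\Lg$-formula with grades at most~$k$ defines the same union of label classes in both.
\end{proof}

Finally, Blumensath and Wolf~\cite{BW} conjecture that the unravelling property passes from a class to the class of all its subdivisions. We take a subdivision to replace edges by directed paths whose inner states carry a new, blank label.

\begin{Prop}\label{P:subdiv}
There is a class of finite systems over which $\Lmu$ suffices, although it does not suffice over the class of their subdivisions.
\end{Prop}
\begin{proof}
Let $\Lambda_n$ have an initial state~$r$, two paths $r\to u_1\to\dots\to u_n$ and $r\to v_1\to\dots\to v_n$, and edges $u_i\to z_i\leftarrow v_i$. Label each state by its letter. An $\MSO$-formula holds in~$\Lambda_n$ for an ultimately periodic set of numbers~$n$, and $\Lmu$ can test this along the first path. So $\Lmu$ suffices over $\{\Lambda_n:n\ge1\}$.

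The bisimilarity class of a subdivision determines~$n$ and the length of every subdivided edge. So bisimilar subdivisions are isomorphic, and every formula is $\sim$-invariant over them. Let $\varphi$ state that, for each~$i$, both or neither of the two edges into~$z_i$ are subdivided.

For $w,w'\in\{0,1\}^n$, let $\Lambda(w,w')$ be obtained by subdividing once the edges $u_i\to z_i$ with $w_i=1$ and the edges $v_i\to z_i$ with $w'_i=1$. This system is bisimilar to a root with two attached systems, one depending only on~$w$ and the other only on~$w'$. Given $\psi\in\Lmu$ and a large~$n$, two different words $w$ and~$w'$ give first systems with the same $m$-theory, where $m$ is the quantifier-rank of~$\psi$ as an $\MSO$-formula. Then $\psi$ does not distinguish $\Lambda(w,w)$ from $\Lambda(w',w)$, whereas $\varphi$ does.
\end{proof}

\section{Conclusion}

Over every regular class of finite systems, $\approx$-invariant $\MSO$ coincides with the graded $\mu$-calculus (Theorem~\ref{T:count}). For ordinary bisimulation, $\Lmu$ suffices over
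\begin{itemize}
\item every regular class of bounded rank (Theorem~\ref{T:bounded}), and
\item the class of all systems of finite rank (Theorem~\ref{T:finite}),
\end{itemize}
but not over every regular class of systems of finite rank (Theorem~\ref{T:fail}).

We do not have a criterion that determines the regular classes over which $\Lmu$ suffices. The class in Theorem~\ref{T:fail} is not closed under deleting edges, and we do not know whether such a closure condition is enough. The systems of out-degree at most three are a natural test case.

We have also not settled whether $\Lmu$ suffices over finite undirected graphs, or more generally for two-way bisimulation. A characterisation of the latter kind is known for a fixed-point fragment of $\MSO$~\cite{PMK}. Proposition~\ref{P:undir} shows that a proof for full $\MSO$ could not pass through the counting version.

\end{document}
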